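\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\fA{\mathfrak A}\def\fB{\mathfrak B}\def\fD{\mathfrak D}
\def\fM{\mathfrak M}\def\fN{\mathfrak N}\def\fR{\mathfrak R}\def\fm{\mathfrak m}
\def\bG{\mathbf G}\def\bJ{\mathbf J}\def\sE{\mathsf E}
\def\vir{\mathrm{vir}}\def\src{\mathrm{src}}\def\tgt{\mathrm{tgt}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Map}{Map}
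\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\cyc}{cyc}

\title{Gromov-Witten theory of fiber products of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider morphisms $\cX_i\to\cS$ between smooth proper Deligne-Mumford stacks whose coarse spaces are projective. We prove a product formula, in every genus, for the Gromov-Witten theory of their fiber product. In the derived category it holds with no hypothesis on the morphisms. For transverse morphisms it gives formulas in integral $K$-theory and in Chow groups with one factor for each morphism. The factors are Gromov-Witten classes refined by a singular support condition, and we show that the ordinary classes cannot replace them. Applications include a product formula in orbifold quantum $K$-theory and a factorization of the Gromov-Witten classes of complete intersections.
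\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The product formula states that the Gromov-Witten classes of a product are cup products, on $\overline M_{g,n}$, of the classes of the factors. Behrend \cite{Beh} proved it for smooth projective varieties. Andreini, Jiang and Tseng \cite{AJT} proved it for the orbifold theory of \cite{CR,AGV}. Later versions treat log varieties \cite{LQ,Herr,Ran}, their quantum $K$-theory \cite{CHL}, and symplectic manifolds \cite{HS}.

One would like the same formula for a fiber product over a base $\cS$, since complete intersections, base changes and diagonal quotients all have this form. Some pieces are known. The formula of Kim, Kresch and Pantev \cite{KKP} for convex complete intersections in genus $0$ is multiplicative in the hypersurfaces. Manolache \cite{Man2} showed that a smooth morphism of varieties induces a morphism of stable map spaces with a perfect relative obstruction theory. Jarvis, Kaufmann and Kimura \cite{JKK} treated three-point invariants of diagonal quotients in genus $0$ and degree $0$. In general, however, no formula bilinear in the ordinary Gromov-Witten classes of the factors can hold ({\bf Proposition \ref{no_naive}}).

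We obtain a formula by refining the factors. A morphism $f:\cX\to\cS$ determines the cone $\Lambda_f\subset T^*\cS$ of covectors that annihilate the image of $df$ at some point. We lift the Gromov-Witten class $I^f_\beta$ of $\cX$ to a class $\widehat I^f_\beta$ in a Grothendieck group of complexes whose singularities are controlled by $\Lambda_f$. If $f$ is the fiber product of transverse morphisms $f_1,\dots,f_k$, then our main result, {\bf Theorem \ref{main}}, gives
$$\sum_{\beta\mapsto(\beta_1,\dots,\beta_k)} I^{f}_\beta=\cyc\big(\widehat I^{f_1}_{\beta_1}\boxtimes\dots\boxtimes\widehat I^{f_k}_{\beta_k}\big),$$
where $\cyc$ takes refined classes to cycle classes. The $f_i$ need not be smooth, flat or representable. The formula holds in every genus and covers all insertions, including those that do not come from the factors. The theorem also contains a version in integral $K$-theory, and an isomorphism in the derived category that needs no transversality. Transversality is exactly the condition under which the complexes in this isomorphism are always bounded ({\bf Proposition \ref{sharp}}).

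When $\cS$ is a point we recover the formula of \cite{AJT} for the Gromov-Witten cohomological field theory, and we extend the $K$-theoretic formula of \cite{CHL} from varieties to stacks. This extension holds on a root stack over $\overline M_{g,n}$ and fails on $\overline M_{g,n}$ itself. When $\cS=\PP^r$ we obtain a factorization for complete intersections in all genera. These are structural results: we do not evaluate the refined classes in closed form, and we do not treat log targets.

The geometric input is {\bf Theorem \ref{identity}}. Its proof is modelled on the cartesian diagram of \cite{Beh,AJT}, and uses rational singularities as in \cite{CHL}. We work with twisted curves of constant index, following Chiodo \cite{Chi}, and with derived moduli of maps, as in \cite{STV,MR}. The support condition is modelled on the singular support of Arinkin and Gaitsgory \cite{AG} and the support varieties of Avramov and Buchweitz \cite{AB}.

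Here is the plan. Section \ref{prep} collects what we need about curves, supports and Riemann-Roch. Section \ref{virt} compares the moduli stacks. Section \ref{classes} constructs the refined classes and proves the product formula and its sharpness. The applications are in Section \ref{appl}.

\subsection{Notations and Conventions}
We work over $\C$, and points are $\C$-points. Stacks may be derived and are locally almost of finite presentation. Fiber products, tensor products, and direct and inverse images are derived unless we say otherwise. Properness, coarse spaces and Chow groups refer to the classical truncation $Y^{cl}$. Chow groups have rational coefficients.

A morphism is {\em quasi-smooth} if its cotangent complex is perfect and the fibers of that complex have no cohomology below degree $-1$. We write $\Coh(Y)$ for the category of bounded complexes with coherent cohomology, $G_0(Y)=G_0(Y^{cl})$ for its Grothendieck group, and $K^0(Y)$ for the Grothendieck group of perfect complexes. If $Y$ is quasi-smooth and quasi-compact, then $\cO_Y$ is bounded, and its class in $G_0(Y)$ is the virtual structure sheaf. We use three standard facts.
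\begin{enumerate}
\item[(A)] Direct image by a proper morphism of Deligne-Mumford type preserves $\Coh$ and satisfies base change and the projection formula.
\item[(B)] An \'etale morphism that is an equivalence on groupoids of points is an isomorphism.
\item[(C)] A quasi-smooth morphism $a$ of Deligne-Mumford type, between stacks with affine stabilizers, has a virtual pull-back $a^!$, compatible with composition \cite{Man1}. Let $a:Y\to\fN$ be quasi-smooth, with $Y$ Deligne-Mumford. If $\fN$ is smooth, then $a^![\fN]=[Y]^{\vir}$. Suppose $\fN'\to\fN$ is a proper morphism of Deligne-Mumford type and generic degree $c$ between classical stacks of the same pure dimension. If $h:Y'\to Y$ and $a':Y'\to\fN'$ are the base changes, then $h_*a'^![\fN']=c\,a^![\fN]$. This is Costello's formula, in the form \cite[Theorem 1.1]{HW}.
\end{enumerate}

A {\em target} is a smooth proper Deligne-Mumford stack with projective coarse space. Curve classes are integral homology classes of the coarse space. We fix $g,n$ with $2g-2+n>0$, and an integer $N\geq1$ divisible by the orders of all elements of the stabilizers of the targets under discussion. Put $I\cY=\Map(B\mu_N,\cY)$. For a target this is the inertia stack, and the construction commutes with fiber products.

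\section{Preparatory results}\label{prep}
\subsection{Twisted curves of constant index}
An {\em $N$-curve} is a balanced $n$-pointed twisted curve of genus $g$, all of whose nodes and markings have index $N$, with a section $s_a$ of each marking gerbe $\Sigma_a$. Let $\fM$ be the stack of $N$-curves. A superscript $1$ refers to the case $N=1$, so that $\fM^1$ is the stack of prestable curves.

By \cite{Ols2}, $\fM$ is smooth of dimension $3g-3+n$. On a smooth chart the nodes have local equations $xy=t_e$, where the $t_e$ are part of a coordinate system. Locally over $\fM^1$, the stack $\fM$ is a $\mu_N^n$-gerbe over the stack of $N$-th roots of the branches of the boundary. In particular $\fM\to\fM^1$ is proper and of Deligne-Mumford type.

\subsection{Contractions}
\begin{defi}
A {\em contraction} of $N$-curves over a scheme is a morphism $q:\cC'\to\cC$ such that $\cO_\cC\to q_*\cO_{\cC'}$ is an isomorphism of complexes and $q$ maps each $\Sigma'_a$ isomorphically onto $\Sigma_a$, together with isomorphisms $qs_a'\simeq s_a$.
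\end{defi}

Over $\C$, call a component $\cE\subset\cC'$ {\em unstable} if its coarse curve is $\PP^1$ with at most two special points. Let $\cD$ be the union of the other components. The {\em elementary contraction} $\cC'\to\cC$ of $\cE$ is defined as follows.
\begin{enumerate}
\item[(a)] If $\cE$ has one special point, then $\cE$ is simply connected. We obtain $\cC$ from $\cD$ by removing the stack structure at $\cD\cap\cE$, and we map $\cE$ to the resulting point $\cG=\Spec\C$.
\item[(b)] If $\cE$ has two special points, then $\cE=[\PP^1/\mu_N]$. The map $\cE\to\cG=B\mu_N$ is an isomorphism on fundamental groups and on both special gerbes. If these are nodes, we obtain $\cC$ from $\cD$ by identifying both with $\cG$. If one is a marking, we take $\cC=\cD$, with $\cD\cap\cE\simeq\cG$ as that marking.
\end{enumerate}
In (b) the tangent characters at $0$ and $\infty$ are inverse to each other. Hence the new node is balanced, and the identification of markings respects the bands.

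\begin{lemm}\label{points}
Over $\C$, the contractions are the composites of elementary contractions and isomorphisms. Let $q:\cC'\to\cC$ be one, and let $\cY$ be a separated classical Deligne-Mumford stack. Then composition with $q$ identifies $\Hom(\cC,\cY)$ with the groupoid of maps $\cC'\to\cY$ sending each contracted component to a point.
\end{lemm}
\begin{proof}
Let $q$ be elementary. The direct image of $\cO_\cE$ on $\cG$ is $\cO_\cG$, so the sequence
$$0\to\cO_{\cC'}\to\cO_\cD\oplus\cO_\cE\to\cO_{\cD\cap\cE}\to0$$
gives $q_*\cO=\cO$. A map $\cE\to\cY$ with image a point factors through a residual gerbe, and hence uniquely through $\cG$, by the statements on fundamental groups. Now $\cC'$ is the pushout of $\cD$ and $\cE$ \cite[Appendix A]{AGV}. So a map from $\cC'$ sending $\cE$ to a point consists of maps from $\cD$ and $\cG$ with an isomorphism over $\cD\cap\cE$. This is the same as a map from $\cC$. In (b) this is again gluing, and in (a) it holds because a map that kills the stabilizer at $\cD\cap\cE$ descends uniquely. The assertions for composites follow.

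Let $q$ be any contraction. The coarse map $\bar q$ also satisfies $\bar q_*\cO=\cO$, so its positive dimensional fibers are trees of rational curves. Such a tree meets the rest of the curve in as many points as there are branches at its image. It carries at most one marking, and none if its image is a node. It therefore contains an unstable component. So $q$ factors through an elementary contraction, and the second factor is again a contraction.

By induction we may assume that $\bar q$ is the identity. In the local charts at a special point, $q$ then fixes the $N$-th powers of the coordinates. It multiplies the coordinates by roots of unity, and so is an isomorphism.
\end{proof}

In particular a contraction is determined, up to unique isomorphism, by its source and the set of contracted components. Let $\fA$ be the classical stack of contractions, with source and target morphisms $\src,\tgt:\fA\to\fM$. It is algebraic because the Hom-stack of the two universal curves is \cite{Ols1}, and the conditions on $q$ are locally closed.

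\begin{prop}\label{local}
\begin{enumerate}
\item The morphism $\src$ is \'etale, and $\fA=\fM\times_{\fM^1,\src}\fA^1$.
\item Let $U\to\fM$ and $U'\to U\times_{\fM,\tgt}\fA$ be smooth charts. \'Etale locally there are coordinates $(t_e,z)$ on $U$ and $(t'_j,z,w)$ on $U'$ in which $U'\to U$ is given by
$$t_e=\prod_{j\in J_e}t'_j.$$
Here $t_e$ and $t'_j$ are the smoothing parameters of the nodes of $\cC$ and $\cC'$, and the sets $J_e$ are nonempty and disjoint. In particular $\tgt$ is flat.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take a contraction $q$ over a local Artin ring, and an extension $\widetilde\cC'$ of its source over a small extension of that ring. On the closed fiber $R^1q_*\cO$ vanishes. Hence $q_*\cO_{\widetilde\cC'}$ is a sheaf of rings on the \'etale site of $\cC$, flat over the new base and reducing to $\cO_\cC$. It defines a twisted curve $\widetilde\cC$ and an extension of $q$. The marking gerbes of $\widetilde\cC'$ embed in $\widetilde\cC$, since they do so on the closed fiber, and this defines the markings. The condition $q_*\cO=\cO$ shows that every extension is uniquely isomorphic to this one. So $\src$ is \'etale. The second claim follows from (B) and Lemma \ref{points}.

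(2) By (1), the $t'_j$ are part of a coordinate system on $U'$. A contraction of a smooth curve is an isomorphism, so each $t_e$ is a unit times a nontrivial monomial in the $t'_j$. Suppose that $t'_j$ divides $\prod_e t_e$. At a general point of $\{t'_j=0\}$, the curve $\cC'$ has one node and $\cC$ is singular. Every elementary contraction removes a node, so $q$ is an isomorphism near this point. Thus $t_j'$ divides $\prod_e t_e$ only once. After rescaling the $t'_j$ we get the displayed formula.

It remains to check that $\{t'=0\}\to\{t=0\}$ is surjective on tangent spaces. For this we lift a locally trivial first order deformation of $\cC$ to one of $q$ with locally trivial source. Choose a finite subset of $\cC$ that meets every component and contains the special points and the images of the contracted components. Let $W_1$ be a neighborhood of it with affine coarse space, and let $W_2$ be its complement. The deformation is obtained by gluing trivial deformations of $W_1$ and $W_2$ by a vector field. The same vector field glues the trivial deformations of $q^{-1}(W_1)$ and $W_2$.
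\end{proof}

\subsection{Stable maps and stabilization}
For a target $\cY$, let $\fM(\cY)\to\fM$ be the derived stack of all maps $u:\cC\to\cY$ from $N$-curves, representable or not. It is algebraic, with relative tangent complex $R\Gamma(\cC,u^*T_\cY)$ at $u$ \cite{HLP}, and so it is quasi-smooth over $\fM$. The construction commutes with fiber products in $\cY$, and we use it for fiber products of targets as well.

Let $\cM(\cY)=\coprod_\beta\cM(\cY,\beta)$ be the open substack where no unstable component is mapped to a point. Restriction to the trivialized marking gerbes gives $ev:\cM(\cY)\to(I\cY)^n$.

\begin{lemm}\label{stab}
For a target $\cY$, the morphism $(q,u)\mapsto uq$ is an isomorphism
$$\fA\times_{\tgt,\fM}\cM(\cY)\simeq\fM(\cY).$$
\end{lemm}
\begin{proof}
The morphism factors through $\fA\times_{\src,\fM}\fM(\cY)$, which is \'etale over $\fM(\cY)$. On tangent complexes relative to $\fA$, the first factor induces
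$$R\Gamma(\cC,u^*T_\cY)\to R\Gamma(\cC',q^*u^*T_\cY).$$
This is an isomorphism because $q_*\cO=\cO$. So the morphism is \'etale.

Given a map from $\cC'$, we reach a stable map by repeatedly contracting unstable components that are mapped to points. The set of components that must be contracted is unique, by uniqueness of stabilization for the coarse map \cite{BM}. By Lemma \ref{points} the morphism is an equivalence on points, and (B) applies.
\end{proof}

Consequently a morphism $f:\cX\to\cS$ to a target induces a morphism
\begin{equation}\label{rp}
(r,p):\cM(\cX)\to\fM(\cS)\simeq\fA\times_\fM\cM(\cS),
\end{equation}
and $p$ commutes with the evaluation maps.

The next lemma shows that $\cM(\cY)$ computes the usual invariants. Let $\cK_{g,n}(\cY,\beta)$ be the stack of twisted stable maps \cite{AV}, with its derived structure as an open substack of a mapping stack.

\begin{lemm}\label{compare}
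For a target $\cY$, there is a proper morphism $\rho:\cM(\cY,\beta)\to\cK_{g,n}(\cY,\beta)$ of Deligne-Mumford type that induces an isomorphism of coarse spaces and satisfies
$$\rho_*\cO=\cO,\qquad N^n\rho_*[\cM(\cY,\beta)]^{\vir}=[\cK_{g,n}(\cY,\beta)]^{\vir}.$$
In particular $\cM(\cY,\beta)$ is a proper Deligne-Mumford stack with projective coarse space.
\end{lemm}
\begin{proof}
Let $\fM^{tw}$ be the stack of twisted curves whose indices divide $N$. Let $\fR$ parametrize morphisms from an $N$-curve to such a curve that are isomorphisms on pointed coarse curves. By \cite{Ols2}, $\fR\to\fM$ is \'etale; a point in a fiber is a choice of a divisor of $N$ at each special point. Also $\fR\to\fM^{tw}$ is locally a $\mu_N^n$-gerbe over a stack of roots of smoothing parameters.

Composition gives $\fR\times_{\fM^{tw}}\cK_{g,n}(\cY,\beta)\to\cM(\cY,\beta)$. This is \'etale by the argument of Lemma \ref{stab}. It is an equivalence on points because a map factors uniquely through its relative coarse moduli space. So it is an isomorphism, and we let $\rho$ be the projection. The formulas follow from (A) and (C).
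\end{proof}

\subsection{Complexes with prescribed singular support}
Let $M$ be a quasi-compact quasi-smooth Deligne-Mumford stack. A {\em cone} $\Gamma$ on $M$ is a collection of subsets $\Gamma_m\subset H^{-1}(L_M|_m)$ that contain $0$ and are stable under scalars and isomorphisms of points. Sums and intersections of cones are taken pointwise.

For a morphism $a:Z\to M$ from a quasi-smooth stack, put
$$\ker_z(a)=\ker\big(H^{-1}(L_M|_{a(z)})\to H^{-1}(L_Z|_z)\big).$$
Call $a$ {\em non-characteristic} for $\Gamma$ if $\ker_z(a)\cap\Gamma_{a(z)}=0$ for all $z$. If $p:Y\to M$ is a second morphism from a quasi-smooth stack, then
\begin{equation}\label{Hminus2}
H^{-2}(L_{Y\times_MZ}|_{(y,z)})=\ker_y(p)\cap\ker_z(a).
\end{equation}
So $Y\times_MZ$ is quasi-smooth exactly when all these intersections vanish.

\begin{defi}
Let $V$ be a quasi-compact Deligne-Mumford stack over $M$. Let $\Coh_\Gamma(V)\subset\Coh(V)$ consist of the complexes whose pull-back to $V\times_MZ$ is bounded for every quasi-smooth affine $Z$ and every non-characteristic $Z\to M$. This is a thick subcategory. Its Grothendieck group is denoted by $K_\Gamma(V)$.
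\end{defi}

For the largest cone, the non-characteristic morphisms are the quasi-smooth ones, and $K_\Gamma(V)=G_0(V)$. For $\Gamma=0$ one may test on points, and $K_\Gamma(M)=K^0(M)$.

\begin{lemm}\label{push}
Let $e:Y\to V$ be a proper morphism from a quasi-smooth Deligne-Mumford stack, and let $p:Y\to M$ be the composite. If $\ker_y(p)\subset\Gamma$ for all $y$, then $e_*E\in\Coh_\Gamma(V)$ for every perfect complex $E$.
\end{lemm}
\begin{proof}
If $Z\to M$ is non-characteristic, then $Y\times_MZ$ is quasi-smooth by (\ref{Hminus2}). The pull-back of $E$ to it is therefore bounded. Now use (A).
\end{proof}

The next result is a relative form of the Tor-finiteness criterion of \cite{AB,AG}. We prove it for the definition above.

\begin{prop}\label{tensor}
Suppose $\Gamma_1\cap\Gamma_2=0$ and $F_i\in\Coh_{\Gamma_i}(V_i)$. Then the exterior product $F_1\boxtimes F_2$ on $V_1\times_MV_2$ lies in $\Coh_{\Gamma_1+\Gamma_2}$. Hence there is a bilinear product
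$$\boxtimes:K_{\Gamma_1}(V_1)\times K_{\Gamma_2}(V_2)\to K_{\Gamma_1+\Gamma_2}(V_1\times_MV_2).$$
\end{prop}
\begin{proof}
We use homological degrees. We first prove that $F_1\boxtimes F_2$ is bounded, which is an \'etale local question. Assume that the $V_i$ are affine and that $M=\Spec A$, where $A$ is the Koszul algebra of a linear map $W\to R$ from a finite dimensional vector space to a smooth algebra. Then $H^{-1}(L_M|_m)\subset W$ for every $m$.

Let $\sE$ be the exterior algebra on $W$, with $W$ in degree $1$. The cycles $w\otimes1-1\otimes w$ give an isomorphism $A\otimes_RA=A\otimes_\C\sE$. Hence, for any $A$-modules $F,F'$,
\begin{equation}\label{koszul}
F\otimes_AF'=(F\otimes_RF')\otimes_\sE\C.
\end{equation}
For $0\neq\xi\in W$, the same holds for the algebras $A_\xi\subset A$ and $\sE_\xi\subset\sE$ formed from the line $\C\xi$.

{\em Step 1.} Fix points $y_i\in V_i$ over a point $m$. Let $F_i'$ be the tensor product of $F_i$ with the Koszul complex on generators of the maximal ideal of $y_i$. The number of generators can be bounded independently of $y_i$. Then $F_i'$ lies in $\Coh_{\Gamma_i}$ and is a finite iterated extension of shifts of the residue field. Since $R$ is smooth, $G=F_1'\otimes_RF_2'$ has finite dimensional homology, in degrees at most some $b$ independent of $y_1,y_2$.

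Let $\xi\ne0$. The scheme $\Spec(A\otimes_{A_\xi}\C)$, formed at $m$, is quasi-smooth with cotangent complex $(W/\C\xi)[1]$. The kernel attached to its map to $M$ lies in $\C\xi$. So this map is non-characteristic for at least one $\Gamma_i$, and $F_i'\otimes_{A_\xi}\C$ is bounded for that $i$. It follows that
\begin{equation}\label{lines}
G\otimes_{\sE_\xi}\C=F_1'\otimes_{A_\xi}F_2'\quad\text{is bounded for every }\xi\neq0.
\end{equation}

{\em Step 2.} Represent $G$ by a finite dimensional dg $\sE$-module. By the Koszul resolution, the dual of $G\otimes_\sE\C$ is
$$\Big(\Sym(W^\vee)\otimes_\C G^\vee,\ d+\sum\chi_jw_j\Big),$$
where $w_j$ and $\chi_j$ are dual bases of $W$ and $W^\vee$. View this as a $2$-periodic complex of vector bundles on $W$. Its restriction to the line $\C\xi$ is the dual of (\ref{lines}), so its fiber at $\xi$ is exact. Its homology is therefore supported at the origin, and is finite dimensional.

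Thus the minimal semifree resolution of $G$ over $\sE$ has finitely many generators. Multiplying a generator of top degree by the top element of $\sE$ gives a cycle that is not a boundary. So all generators have degree at most $b$. By (\ref{koszul}), $F_1'\otimes_AF_2'$ has no homology above degree $b$. By Nakayama's lemma the same holds for $F_1\otimes_AF_2$ at $(y_1,y_2)$. This proves boundedness.

{\em Step 3.} Let $a:Z\to M$ be non-characteristic for $\Gamma_1+\Gamma_2$, and let $\Gamma_i'$ be the cone on $Z$ formed by the images of the elements of $\Gamma_i$. If $Z'\to Z$ is non-characteristic for $\Gamma'_i$, then $Z'\to M$ is non-characteristic for $\Gamma_i$. So the pull-back of $F_i$ lies in $\Coh_{\Gamma_i'}(V_i\times_MZ)$. If $\xi_1\in\Gamma_1$ and $\xi_2\in\Gamma_2$ have the same image, then $\xi_1-\xi_2=0$, so both vanish. Hence $\Gamma_1'\cap\Gamma_2'=0$. The boundedness just proved, applied over $Z$, shows that the pull-back of $F_1\boxtimes F_2$ is bounded.
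\end{proof}

\subsection{Riemann-Roch}
For a proper Deligne-Mumford stack $V$ with projective coarse space $|V|$, define
$$\tau:G_0(V)_\Q\to G_0(|V|)_\Q\to A_*(|V|)\simeq A_*(V).$$
The middle arrow is the Baum-Fulton-MacPherson map, and the last is the inverse of push-forward. Then $\tau$ commutes with push-forward between such stacks.

Let $Y$ be such a stack and assume it is quasi-smooth. Suppose we are given a representable morphism $Y\to B\bG$, with $\bG$ a product of general linear groups. Then $Y^{cl}=[Q/\bG]$ with $Q$ affine over $|Y|$. So $Q$ has an equivariant ample line bundle, and perfect complexes on $Y^{cl}$ have finite resolutions by vector bundles. Let $\fm$ be the augmentation ideal of the representation ring $R(\bG)_\Q$. Call $\theta\in K^0(Y)_\Q$ {\em untwisted} if its restriction to $Y^{cl}$ is killed by a power of $\fm$.

We use the following results of Edidin and Graham \cite[Sections 3--5]{EG} on actions with finite stabilizers. The rational equivariant $G_0$ is killed by an ideal of finite codimension in $R(\bG)_\Q$. There is a map $\tau':G_0([Q/\bG])_\Q\to A_*([Q/\bG])$ that commutes with representable proper push-forward, satisfies $\tau'(E\cdot\alpha)=\ch(E)\cap\tau'(\alpha)$, and induces an isomorphism from the localization at $\fm$. We normalize it to agree with $\tau$ on schemes. We also use the virtual Riemann-Roch formula
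\begin{equation}\label{vrr}
\tau'[\cO_Y]=\td(T_Y)\cap[Y]^{\vir}.
\end{equation}
For derived schemes see \cite{CK} and \cite[Section 6]{Khan}. It extends to $Y$ because both sides are computed on the finite dimensional approximations of the Borel construction, which are smooth over $Y$.

\begin{prop}\label{RR}
\begin{enumerate}
\item If $\theta$ is untwisted, then $\tau(\theta)=\ch(\theta)\td(T_Y)\cap[Y]^{\vir}$.
\item For every perfect complex $E$ on $Y$, there is an untwisted $\theta$ with $\ch(\theta)=\td(E)^{-1}$ in the operational Chow ring.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By (\ref{vrr}) it suffices to show that $\tau(\alpha)=\tau'(\alpha)$ whenever $\alpha\in G_0(Y)_\Q$ is killed by a power of $\fm$. Choose a finite surjection $\phi:Z\to Y^{cl}$ from a scheme. It is surjective on Chow groups, so $\tau'(\alpha)=\phi_*\tau(\zeta)=\tau'(\phi_*\zeta)$ for some $\zeta\in G_0(Z)_\Q$. The ideal $\fm$ acts nilpotently on $G_0(Z)_\Q$, and $\tau'$ is injective on classes killed by a power of $\fm$. Hence $\alpha=\phi_*\zeta$, and $\tau(\alpha)=\phi_*\tau(\zeta)=\tau'(\alpha)$.

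(2) Embed $Q$ equivariantly in a projective space, and let $Q^+$ be the open set of points with finite stabilizer. Since $Q^+$ is smooth, its equivariant $K^0$ and $G_0$ agree. So the image of $R(\bG)_\Q$ in $K^0(Y^{cl})_\Q$ is a finite dimensional algebra. Let $\epsilon\in R(\bG)_\Q$ lift the idempotent of its local factor at $\fm$. Its pull-back to $Y$ is untwisted. Its Chern character is an idempotent of rank one, hence equals $1$.

Operational classes of degree greater than $\dim Y^{cl}$ vanish, as one sees on a smooth alteration. The Adams operations satisfy $\ch(\psi^cE)=\sum_jc^j\ch_j(E)$. By Vandermonde, $\td(E)^{-1}$ is the Chern character of a rational polynomial in the $\psi^cE$. This is a polynomial $\vartheta$ in the derived symmetric powers of $E$, which are perfect complexes on $Y$ itself. Take $\theta=\epsilon\vartheta$.
\end{proof}

\section{Identity for virtual structure sheaves}\label{virt}
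In this section we compare stable maps to a fiber product with tuples of stable maps to the factors. The outcome is {\bf Theorem \ref{identity}}.

\subsection{Set-up}\label{setup}
Let $f_i:\cX_i\to\cS$, for $1\le i\le k$, be morphisms of targets. Put
$$\cX=\cX_1\times_\cS\dots\times_\cS\cX_k,\qquad P=\cM(\cX_1)\times_{\cM(\cS)}\dots\times_{\cM(\cS)}\cM(\cX_k),$$
and let $f:\cX\to\cS$ be the projection. Note that $\cX$ is finite over $\prod\cX_i$, and $P$ is finite over $\prod\cM(\cX_i)$.

For a morphism of targets $\phi:\cY\to\cS$, let $\Lambda_\phi\subset T^*\cS$ be the union of the zero section and the set of covectors $\eta\in T^*_{\phi(y)}\cS$ with $\eta\circ d\phi_y=0$ for some $y$. It is closed, since $\phi$ is proper.

\begin{defi}
The morphisms $f_i$ are {\em transverse} if, at every point of $\cS$, a relation $\sum\eta_i=0$ with $\eta_i\in\Lambda_{f_i}$ forces all $\eta_i$ to vanish.
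\end{defi}

Equivalently, the fiber product of every subfamily is smooth. For $k=2$ this is the usual notion. In the transverse case $\cX$ is a target. Moreover $\Lambda_f\subset\sum\Lambda_{f_i}$, since the image of $df$ is the intersection of the images of the $df_i$.

\subsection{The stacks $\fB$ and $\fD$}
Let $\fB$ be the $k$-fold fiber power of $\tgt:\fA\to\fM$. It parametrizes contractions $\cC_i\to\cC$ with a common target. The morphisms $r$ of (\ref{rp}) define $P\to\fB$.

\begin{prop}\label{B}
The stack $\fB$ is a classical local complete intersection of pure dimension $3g-3+n$, and it has rational singularities. The locus where all $\cC_i$ are smooth is dense.
\end{prop}
\begin{proof}
It is classical because $\tgt$ is flat. By Proposition \ref{local}, it is smooth locally a product of an affine space and varieties of the form
$$\prod_{j\in J_1}t_j=\dots=\prod_{j\in J_k}t_j,$$
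with nonempty disjoint sets $J_i$. Such a variety is a complete intersection. The common value of the products is a flat map to the line, smooth away from $0$ and with reduced fiber over $0$. So the variety is normal, and the torus on which all coordinates are nonzero is dense. It is thus a normal toric variety, and has rational singularities. The density claim follows, and it gives the dimension.
\end{proof}

Let $\fA_2=\fA\times_{\tgt,\fM,\src}\fA$ be the stack of composable pairs of contractions. Let $\widetilde\fD$ be the $k$-fold fiber power of the composition morphism $\fA_2\to\fA$. It parametrizes a contraction $\cC'\to\cC$ with $k$ factorizations $\cC'\to\cC_i\to\cC$. By Proposition \ref{local}, the stacks $\fA_2$ and $\widetilde\fD$ are \'etale over $\fM$ through the curve $\cC'$.

Let $\fD\subset\widetilde\fD$ be the locus where no unstable component of $\cC'$ is contracted in all the $\cC_i$. It is open, since the condition says that the coarse map to $\prod C_i$ is stable. Forgetting $\cC'$ defines $l:\fD\to\fB$.

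\subsection{The morphism $l$}
\begin{prop}\label{l}
The morphism $l$ is proper, birational and of Deligne-Mumford type, and $l_*\cO_\fD=\cO_\fB$.
\end{prop}
\begin{proof}
First let $N=1$. Work over a chart $T\to\fB^1$ on which the curves are projective. Then $\fD^1_T$ lies in the proper stack of stable maps of a fixed degree to the fibers, over $T$, of the classical fiber product $C_1\times_C\dots\times_CC_k$. It is defined by two conditions. The first, that the markings are preserved, is closed. The second, that each $C'\to C_i$ is a contraction, is open. It says that the stabilization of $C'\to C_i$ is the identity map of $C_i$, so it is also closed, by uniqueness of stable limits (compare \cite[Section 3]{HW}). Hence $l^1$ is proper and of Deligne-Mumford type.

For general $N$, Proposition \ref{local} gives $\fD=\fM\times_{\fM^1}\fD^1$. So $\fD\to\fB^1$ is proper and of Deligne-Mumford type. The morphism $\fB\to\fB^1$ is separated, because $\fA\to\fA^1$ and $\fM\to\fM^1$ are. Therefore $l$ is proper and of Deligne-Mumford type.

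If all $\cC_i$ are smooth, then $\cC_i\simeq\cC$, and the condition defining $\fD$ forces $\cC'\simeq\cC$. So $l$ is an isomorphism between dense open substacks.

Finally, over a smooth chart of $\fB$, the stack $\fD$ becomes a smooth separated Deligne-Mumford stack. Its coarse space has quotient singularities, which are rational. A proper birational morphism between spaces with rational singularities takes $\cO$ to $\cO$, so Proposition \ref{B} gives the last claim.
\end{proof}

\begin{prop}\label{cart}
There is a cartesian diagram
$$\begin{CD}
\cM(\cX)@>h>>P\\
@VVV@VVV\\
\fD@>l>>\fB,
\end{CD}$$
in which $h$ stabilizes the projections of a map to the $\cX_i$.
\end{prop}
\begin{proof}
By Lemma \ref{stab},
$$\fM(\cS)=\fA\times_\fM\cM(\cS),\qquad \fM(\cX_i)=\fA\times_\fM\cM(\cX_i)=\fA_2\times_\fA\cM(\cX_i).$$
The last fiber product uses the second projection of $\fA_2$ and the morphism $r$. In these terms, $\fM(\cX_i)\to\fM(\cS)$ is composition on the first factor and $p$ on the second. Now $\fM(\cX)$ is the fiber product of the $\fM(\cX_i)$ over $\fM(\cS)$. Interchanging fiber products gives
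$$\fM(\cX)=\widetilde\fD\times_\fB P.$$
Since $\cX$ is finite over $\prod\cX_i$, an unstable component of $\cC'$ maps to a point of $\cX$ exactly when it maps to a point of every $\cX_i$. This happens exactly when every stabilization $\cC'\to\cC_i$ contracts it. So $\cM(\cX)$ is the preimage of $\fD$.
\end{proof}

\subsection{Obstruction spaces}
Let $u:\cC\to\cS$ be a point of $\cM(\cS)$. Since $\fM$ is smooth, there is an inclusion
$$H^{-1}(L_{\cM(\cS)}|_u)\subset H^1(\cC,u^*T_\cS)^\vee=H^0(\cC,u^*\Omega_\cS\otimes\omega_\cC).$$
Let $\Lambda\subset T^*\cS$ be a subset that contains the zero section and is stable under scalars. Define the cone $\widehat\Lambda$ on $\cM(\cS)$ to consist of those $\xi$ whose value at every point of $\cC$ lies in $\Lambda$, after trivializing $\omega_\cC$ there. Then $\widehat\Lambda_1+\widehat\Lambda_2\subset\widehat{\Lambda_1+\Lambda_2}$. Since $\cC$ is reduced, $\Lambda_1\cap\Lambda_2=0$ implies $\widehat\Lambda_1\cap\widehat\Lambda_2=0$.

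\begin{lemm}\label{kernel}
Let $\phi:\cY\to\cS$ be a morphism of targets, inducing $p:\cM(\cY)\to\cM(\cS)$. Then $\ker_{u'}(p)\subset\widehat\Lambda_\phi$ for every point $u'$.
\end{lemm}
\begin{proof}
Write $\phi u'=uq$, with $q:\cC'\to\cC$ a contraction. The morphism $p$ covers $\tgt:\fA\to\fM$, and $\fA$ is \'etale over $\fM$ through $\src$. Comparing relative tangent complexes, we see that $\xi\in\ker_{u'}(p)$ annihilates the image of
$$H^1(\cC',u'^*T_\cY)\to H^1(\cC',q^*u^*T_\cS)=H^1(\cC,u^*T_\cS).$$
Let $c$ be a non-special point of $\cC$ near which $q$ is an isomorphism. Choose a coordinate $z$ at $c$ and a vector $v\in T_{u'(c)}\cY$. The principal part $v/z$ defines a class in the first group. The value of $\xi$ on its image is $\operatorname{Res}_c\langle\xi,d\phi(v)/z\rangle$. So $\xi(c)\circ d\phi=0$. Such points $c$ are dense and $\Lambda_\phi$ is closed, which proves the lemma.
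\end{proof}

\begin{theo}\label{identity}
For arbitrary $f_1,\dots,f_k$, the morphism $h$ is proper and
$$h_*\cO_{\cM(\cX)}=\cO_P.$$
If the $f_i$ are transverse, then $P$ is quasi-smooth and $h_*[\cM(\cX)]^{\vir}=[P]^{\vir}$.
\end{theo}
\begin{proof}
The first assertion follows from Propositions \ref{l} and \ref{cart} by base change.

In the transverse case $\cM(\cX)\to\fD$ is quasi-smooth, since $\fD$ is \'etale over $\fM$. As $l$ is surjective, $a:P\to\fB$ is quasi-smooth too, and hence so is $P$. The morphism $\fB\to\fA^k$ is a representable local complete intersection morphism to a smooth stack, and it pulls $[\fA^k]$ back to $[\fB]$. By (C), $[P]^{\vir}=a^![\fB]$, while $[\cM(\cX)]^{\vir}$ is the virtual pull-back of $[\fD]$. Costello's formula for $l$ completes the proof.
\end{proof}

\section{Gromov-Witten classes}\label{classes}
Fix a target $\cS$ and a curve class $d$ on it, and put $M=\cM(\cS,d)$. From now on we write $K_\Lambda$ for $K_{\widehat\Lambda}$.

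\subsection{Classes over the base}
Let $f:\cX\to\cS$ be a morphism from a target or from a fiber product of targets, and let $\beta$ be a curve class over $d$. Put
$$V(\cX)=M\times_{(I\cS)^n}(I\cX)^n,\qquad e=(p,ev):\cM(\cX,\beta)\to V(\cX).$$
The stack $V(\cX)$ is proper, with projective coarse space. In the situation of Section \ref{setup},
$$V(\cX)=V(\cX_1)\times_M\dots\times_MV(\cX_k).$$

\begin{defi}
The {\em Gromov-Witten complex} of $f$ is $\bJ^f_\beta=e_*\cO_{\cM(\cX,\beta)}$. If $\cX$ is a target, the {\em Gromov-Witten class} of $f$ is
$$I^f_\beta=e_*[\cM(\cX,\beta)]^{\vir}\in A_*(V(\cX)).$$
\end{defi}

Let $\omega\in H^*(I\cX,\Q)^{\otimes n}$. By Lemma \ref{compare}, the push-forward of $N^n\omega\cap I^f_\beta$ to $\overline M_{g,n}$ is the usual Gromov-Witten class of $\cX$ with insertion $\omega$, normalized as in \cite{AJT}. Likewise the $K$-theoretic classes are obtained from $\bJ^f_\beta$ by tensoring with the insertions and pushing forward.

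\subsection{Refined classes}
\begin{lemm}\label{faithful}
For a target $\cX$, the stack $\cM(\cX,\beta)$ has a vector bundle on which all stabilizers act faithfully.
\end{lemm}
\begin{proof}
For the classical stack of twisted stable maps this is due to \cite{AGOT}. We need a bundle on the derived stack. Let $\pi:\cC\to\cM(\cX,\beta)$ and $u$ be the universal curve and map. Choose a faithful vector bundle $E$ on $\cX$ \cite{Kre}, and let $H$ be the pull-back of a very ample line bundle on the coarse space. The bundle $L=\omega_\pi^{\log}\otimes u^*H^3$ comes from an ample bundle on the coarse curves. The sheaf $\Omega_\pi$ is perfect and flat over the base. So for $m\gg0$,
$$\pi_*\big((\cO\oplus\Omega_\pi\oplus u^*E)\otimes L^m\big)\oplus\bigoplus_a s_a^*\omega_\pi$$
is a vector bundle.

Consider an automorphism acting trivially on a fiber. The summand $\pi_*L^m$ shows that it is the identity on the coarse curve. It then acts on the twisted curve by one root of unity $\zeta$ for each node, through $(x,y)\mapsto(\zeta x,y)$ \cite[Proposition 7.1.1]{ACV}. This multiplies the torsion section $x\,dy$ of $\Omega_\pi$ by $\zeta$, so $\zeta=1$. The remaining automorphism of $u$ acts trivially on $u^*E$ at the generic points, so it is trivial. The last summand detects the automorphisms of the sections.
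\end{proof}

Let $f:\cX\to\cS$ be a morphism of targets, and put $Y=\cM(\cX,\beta)$. By Lemmas \ref{push} and \ref{kernel}, direct image defines a homomorphism
$$e_*:K^0(Y)\to K_{\Lambda_f}(V(\cX)).$$
Lemma \ref{faithful} gives a representable morphism $Y\to BGL_r$. By Proposition \ref{RR} we may fix an untwisted class $\theta_f\in K^0(Y)_\Q$ with
$$\ch(\theta_f)=\td(T_{Y/M})^{-1}.$$
These choices are made once for $f$ and $\beta$, without reference to any other morphism.

\begin{defi}
The {\em refined Gromov-Witten classes} of $f$ are
$$\widehat J^f_\beta=e_*[\cO_Y]\in K_{\Lambda_f}(V(\cX)),\qquad \widehat I^f_\beta=e_*\theta_f\in K_{\Lambda_f}(V(\cX))_\Q.$$
For any $\Lambda$, the map $\cyc:K_\Lambda(V(\cX))_\Q\to A_*(V(\cX))$ forgets the support condition and then applies $\td(T_M)^{-1}\cap\tau$.
\end{defi}

\subsection{Product formula}
\begin{theo}\label{main}
Let $f_i:\cX_i\to\cS$, for $1\le i\le k$, be morphisms of targets, with fiber product $f:\cX\to\cS$. Let $\beta_i$ be curve classes on $\cX_i$ over $d$, and let $\beta$ run over the curve classes on $\cX$ with projections $\beta_1,\dots,\beta_k$.
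\begin{enumerate}
\item For arbitrary $f_i$, there is an isomorphism of complexes on $V(\cX)$,
$$\bigoplus_\beta\bJ^f_\beta\simeq\bJ^{f_1}_{\beta_1}\boxtimes\dots\boxtimes\bJ^{f_k}_{\beta_k}.$$
\item If the $f_i$ are transverse, then in $K_{\Lambda_{f_1}+\dots+\Lambda_{f_k}}(V(\cX))$ we have
$$\sum_\beta\widehat J^f_\beta=\widehat J^{f_1}_{\beta_1}\boxtimes\dots\boxtimes\widehat J^{f_k}_{\beta_k}.$$
\item If the $f_i$ are transverse, then in $A_*(V(\cX))$ we have
$$\sum_\beta I^f_\beta=\cyc\big(\widehat I^{f_1}_{\beta_1}\boxtimes\dots\boxtimes\widehat I^{f_k}_{\beta_k}\big).$$
\end{enumerate}
In particular, the case $k=1$ gives $\cyc(\widehat I^f_\beta)=I^f_\beta$ for every morphism of targets.
\end{theo}
\begin{proof}
Put $Y_i=\cM(\cX_i,\beta_i)$, and replace $P$ by its open and closed part $Y_1\times_M\dots\times_MY_k$. Its preimage under $h$ is $\coprod_\beta\cM(\cX,\beta)$. This is proper, so the sums are finite. Let $e_P:P\to V(\cX)$ be the fiber product of the morphisms $e_i:Y_i\to V(\cX_i)$. Contractions identify the marking gerbes, so $e=e_Ph$. For perfect complexes $E_i$ on $Y_i$, base change and the projection formula give
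\begin{equation}\label{kunneth}
e_{1*}E_1\boxtimes\dots\boxtimes e_{k*}E_k=e_{P*}(E_1\boxtimes\dots\boxtimes E_k).
\end{equation}
Taking $E_i=\cO$ and using $h_*\cO=\cO_P$ proves (1).

Assume transversality. Then $\Lambda_{f_{j+1}}$ meets $\Lambda_{f_1}+\dots+\Lambda_{f_j}$ only in zero, for each $j$. So Proposition \ref{tensor} defines the products in (2) and (3). Passing to classes in (1) proves (2).

For (3), put $\theta=\theta_{f_1}\boxtimes\dots\boxtimes\theta_{f_k}\in K^0(P)_\Q$. Since $P$ is finite over $\prod Y_i$, it has projective coarse space, and $P\to\prod BGL_{r_i}$ is representable. The augmentation ideal of the product group is generated by those of the factors, so $\theta$ is untwisted. Since $T_{P/M}=\bigoplus T_{Y_i/M}$, we have $\ch(\theta)=\td(T_{P/M})^{-1}$. The stack $P$ is quasi-smooth, so Proposition \ref{RR} gives
$$\tau(\theta)=\td(T_M)\cap[P]^{\vir}.$$
Using (\ref{kunneth}) and then {\bf Theorem \ref{identity}}, we obtain
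\begin{align*}
\cyc\big(\widehat I^{f_1}_{\beta_1}\boxtimes\dots\boxtimes\widehat I^{f_k}_{\beta_k}\big)
&=\td(T_M)^{-1}\cap e_{P*}\tau(\theta)\\
&=e_{P*}[P]^{\vir}
=\sum_\beta e_{P*}h_*[\cM(\cX,\beta)]^{\vir}=\sum_\beta I^f_\beta.\qedhere
\end{align*}
\end{proof}

\subsection{Sharpness}
We show that both the refinement and the transversality hypothesis are needed.

\begin{prop}\label{no_naive}
There are transverse morphisms $f_1,f_2$ of smooth projective varieties with $I^{f_1}_{\beta_1}=0$ and $\sum_\beta I^f_\beta\ne0$. Hence the left side of Theorem \ref{main}(3) is not a bilinear function of the ordinary classes of the factors.
\end{prop}
\begin{proof}
Let $f_1:X_1\to\PP^1$ be an elliptic fibration of a projective K3 surface, and let $f_2$ be the inclusion of a regular value. Take $N=1$ and $(g,n)=(1,1)$. Let $\beta_1$ be the fiber class and $\beta_2=0$. The symplectic form gives a surjective cosection of the obstruction sheaf in every nonzero degree, so $I^{f_1}_{\beta_1}=0$ \cite{KL}. The fiber product is an elliptic curve, and its degree one invariant with a point insertion equals $1$.
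\end{proof}

By Theorem \ref{main}, the refined class $\widehat I^{f_1}_{\beta_1}$ in this example is a nonzero element of the kernel of $\cyc$.

\begin{prop}\label{sharp}
Let $g\geq1$ and $n\geq1$. The complex $\bJ^{f_1}_0\boxtimes\bJ^{f_2}_0$ is bounded if and only if $f_1$ and $f_2$ are transverse.
\end{prop}
\begin{proof}
We have seen that transversality suffices. Suppose it fails, so that $H^{-1}(L_\cX|_x)\neq0$ at some point $x$. By Theorem \ref{main}(1), the complex is $e_*\cO_{\cM(\cX,0)}$.

In degree zero no component is contracted by stabilization, and a map is a torsor under the stabilizer of its image point. The morphism $e$ remembers the curve and the value at the first marking. So it is quasi-finite and injective on automorphism groups. Being proper, it is finite. It therefore suffices to show that $\cO_{\cM(\cX,0)}$ is unbounded.

Take a smooth $N$-curve $\cC$ and an affine \'etale neighborhood $Z$ of $x$. The scheme $\Map(\cC,Z)$ is \'etale over the fiber of $\cM(\cX,0)\to\fM$ at $\cC$. As $\fM$ is smooth, it suffices to show that this scheme has unbounded structure sheaf. The algebra $R\Gamma(\cC,\cO)$ is the trivial square zero extension $\C\oplus\C^g[-1]$. Hence
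$$\cO(\Map(\cC,Z))=\bigoplus_{j\geq0}\Sym^j_{\cO(Z)}\big(L_Z[1]^{\oplus g}\big).$$
The $j$-th summand lies in cohomological degrees at most $-j$. It is nonzero, because its fiber at $x$ contains the $j$-th symmetric power of a nonzero vector space placed in degree $-2$.
\end{proof}

\section{Application to products and complete intersections}\label{appl}
Suppose first that $M$ is smooth. This holds if $\cS$ is a point, if $\cS=BG$ for a finite group $G$, or if $g=0$ and $\cS$ is a homogeneous variety. The support conditions are then empty.

\begin{coro}\label{smooth}
If $M$ is smooth, with diagonal $\Delta$, and $f_1,f_2$ are transverse, then
$$\sum_\beta I^f_\beta=\Delta^!\big(I^{f_1}_{\beta_1}\times I^{f_2}_{\beta_2}\big).$$
Moreover, for perfect complexes $E_i$ on $(I\cX_i)^n$, we have in $K^0(M)$
\begin{equation}\label{Kprod}
\sum_\beta p_*ev^*(E_1\boxtimes E_2)=(p_{1*}ev^*E_1)\cdot(p_{2*}ev^*E_2).
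\end{equation}
\end{coro}
\begin{proof}
The morphism $\Delta$ is quasi-smooth, so $[P]^{\vir}=\Delta^!([Y_1]^{\vir}\times[Y_2]^{\vir})$ by (C). Push this forward and use Theorem \ref{identity}. For (\ref{Kprod}), tensor the isomorphism of Theorem \ref{main}(1) with $E_1\boxtimes E_2$ and push forward to $M$.
\end{proof}

For $\cS=BG$ the corollary gives the Gromov-Witten classes of a diagonal quotient $[(X_1\times X_2)/G]$ in all genera and degrees.

For $\cS$ a point, $M$ is the stack of stable $N$-curves. It has the rational cohomology of $\overline M_{g,n}$ and degree $N^{-n}$ over it. The first formula then says that the cohomological field theory of $\cX_1\times\cX_2$ is the tensor product of those of the factors, as proved in \cite{AJT}. Equation (\ref{Kprod}) is the product formula in orbifold quantum $K$-theory. For varieties one may take $N=1$, which is the non-logarithmic case of \cite{CHL}. For stacks one cannot replace $M$ by $\overline M_{g,n}$.

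\begin{exam}
For $G=\mu_2$ or $\mu_2^2$, let $W_G$ be the direct image of $\cO_{\cK_{1,1}(BG,0)}$ on $\overline M_{1,1}$. It is the algebra of a normal finite cover with general fiber $\Hom(\Z^2,G)$, branched only over the boundary divisor $\delta$. The local monodromy is $(a,b)\mapsto(a,ab)$, which is a product of $(|G|^2-|G|)/2$ disjoint transpositions. The discriminant gives
$$2c_1(W_{\mu_2})=-\delta,\qquad 2c_1(W_{\mu_2^2})=-6\delta.$$
Since $W_{\mu_2}$ has rank $4$, we have $2c_1(W_{\mu_2}\otimes W_{\mu_2})=-8\delta$. So the analogue of (\ref{Kprod}) in $K^0(\overline M_{1,1})$ fails for $B\mu_2\times B\mu_2$, even with rational coefficients.
\end{exam}

Finally let $\cS=\PP^r$ and $N=1$. Let $f_i:X_i\hookrightarrow\PP^r$ be smooth hypersurfaces whose union has simple normal crossings. The $f_i$ are transverse, and $\Lambda_{f_i}$ is the union of the conormal bundle of $X_i$ and the zero section. Theorem \ref{main} gives the following.

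\begin{coro}
In every genus and degree $d$, the Gromov-Witten class of $X=X_1\cap\dots\cap X_k$ on $\overline M_{g,n}(\PP^r,d)\times_{(\PP^r)^n}X^n$ is
$$\cyc\big(\widehat I^{f_1}_d\boxtimes\dots\boxtimes\widehat I^{f_k}_d\big).$$
Here all classes are summed over the curve classes of degree $d$, and the $i$-th factor depends only on the hypersurface $X_i$.
\end{coro}

Since this identity holds over $X^n$, it includes the primitive insertions. In genus $0$, by \cite{KKP}, its push-forward to $\overline M_{0,n}(\PP^r,d)$ is the product of the Euler classes of the bundles $\pi_*u^*\cO(X_i)$.

\end{document}
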